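\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\OXS}{\ensuremath{\mathit{OXS}}}
\newcommand{\PromiseSPNE}[1]{\textsc{PromiseRoundRobinSPNE}\ensuremath{_{#1}}}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\even}{even}
\DeclareMathOperator{\alt}{alt}

\title{Equilibria of Round-Robin:\\ \PSPACE-Completeness for Three Additive Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In round-robin, agents take turns to choose from a set of indivisible goods. If they are strategic and observe earlier picks, the outcome is described by a subgame perfect Nash equilibrium (SPNE). An SPNE can be found in polynomial time for two additive agents, while the complexity for any larger fixed number of additive agents has been a long-standing open problem. We show that the problem is \PSPACE-complete for every fixed number $n\ge 3$ of additive agents, even when utilities are written in unary. We also show that it is \PSPACE-complete for two agents, one additive and one \OXS. This strengthens both hardness theorems of Goldberg, Hollender and Tyrovolas, who proved \PSPACE-hardness in the presence of a submodular agent and \NP-hardness for eleven \OXS{} agents. Our results do not depend on how an equilibrium is selected.
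\end{abstract}

\section{Introduction}

Round-robin is perhaps the most familiar way to divide indivisible goods. The agents stand in a fixed order and repeatedly take turns to choose one of the remaining items, as teams do in a sports draft. The rule is easy to run, but it is less clear how to play. An agent whose favourite item is of no interest to the others should postpone taking it, and the others, who see each pick as it is made, reason in the same way. The result of such reasoning is a subgame perfect Nash equilibrium (SPNE), and it is natural to ask whether one can be computed efficiently.

For two agents with additive utilities the answer is yes, by an algorithm of \citet{KC71}. \citet{BS79} observed that three agents behave very differently from two, and \citet{KNWX13} proved \PSPACE-hardness when the number of agents is part of the input. The case of a fixed number $n\ge3$ of additive agents was posed as a challenge by \citet[Challenge 5]{W16} and listed as open again by \citet{W20}.

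Recently, \citet{GHT26} obtained the first hardness results for a fixed number of agents, by allowing utilities that are not additive. They show \PSPACE-hardness for one submodular and one additive agent, and \NP-hardness for eleven agents with \OXS{} utilities. They leave the additive case open. We settle it.

\subsection{Our Contributions}

Our main result, Theorem~\ref{thm:main}, is that computing an SPNE is \PSPACE-complete for three additive agents, and for every larger fixed number. The number three is optimal unless $\mathsf{P}=\PSPACE$. Hardness holds in the strong sense, with polynomially bounded integer utilities. All SPNEs of our instances agree on the answer, so it is hard to find the allocation of any one of them.

For two agents, Theorem~\ref{thm:oxs} shows that the problem becomes \PSPACE-complete as soon as one of the two has an \OXS{} utility. This is the class immediately above additive in the hierarchy of \citet{LLN01}. Table~\ref{tab:results} shows the resulting classification.

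\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Utilities & Agents & Previously & This paper\\ \midrule
additive & $n=2$ & polynomial time & \\
additive & fixed $n\ge3$ & open & \PSPACE-complete\\
\OXS & $n=2$ & open & \PSPACE-complete\\
\OXS & fixed $n\ge3$ & \NP-hard for $n=11$ & \PSPACE-complete\\
submodular & $n=2$ & \PSPACE-hard & implied by the \OXS{} case\\ \bottomrule
\end{tabular}
\caption{The complexity of computing an SPNE of round-robin.}
\label{tab:results}
\end{table}

An additive agent's future incentives do not depend on what he already holds, so a reduction must store all its information in the set of remaining items. Ours works as follows. Two agents rank a long list of items in the same order. The list is one item too short to fill their turns, and each of them badly wants the other to be the one who takes an item from outside it. The third agent removes the attractive outside items, one per round, and thereby creates a deadline. Whether an agent gives in at the deadline depends on an \emph{alternating sum} of what is left of the list. Until then, the two agents use their picks to steer this sum. This is a two-player win-or-lose game, and we prove that it is \PSPACE-hard.

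\subsection{Related Work}

The closest work is that of \citet{GHT26}, whose promise problem we adopt. Their \PSPACE-hardness proof places a Boolean formula inside a submodular utility function. Our proof of Theorem~\ref{thm:oxs} keeps their pattern of paired items, buffer items and two final items, and replaces the formula by a bipartite matching. Our proof of Theorem~\ref{thm:main} is unrelated to their constructions. \citet{LSS13} generalise the two-agent algorithm to agents with altruistic preferences. \citet{GOS26} prove \PSPACE-completeness of a zero-sum draft whose score is the difference between the values of two optimal assignments. There, unlike here, each player's payoff depends on the opponent's bundle.

In offline round-robin, agents submit rankings in advance. With additive utilities a pure Nash equilibrium is then easy to find \citep{AGW17}; see \citet{AABFLR26} for the fairness of such equilibria. Computing a best response is \NP-hard in general \citep{ABLM17}, but takes polynomial time for a fixed number of agents \citep{XL20,FG20}. Theorem~\ref{thm:main} shows that fixing the number of agents does not help in the online game.

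One step of our reduction is a game on sums of integers. Related games are the subset-sum games of \citet{FJ15}, which use binary numbers and a fixed order of choices, and Paired SAT \citep{GOTT25}, in which one player chooses where to play and the other must reply there. Our hardness proof for this step adapts the reduction of \citet{S78} for Generalised Geography. The only external result that our hardness proofs use is the \PSPACE-completeness of deciding quantified Boolean formulas (QBF) with a matrix in CNF \citep{SM73}.

\section{Preliminaries}

An instance has $n$ agents and a set $M$ of items. Each agent $P$ has a monotone utility function $u_P\colon 2^M\to\mathbb{Q}_{\ge0}$ with $u_P(\varnothing)=0$. We abbreviate $u_P(\{x\})$ to $u_P(x)$.

\paragraph{Round-robin.}
The agents pick one available item at a time, in a fixed cyclic order, until none is left. A \emph{round} consists of one turn of each agent. A \emph{state} is the sequence of picks made so far, and a \emph{strategy} assigns an available item to each state at which the agent moves. A strategy profile is an \emph{SPNE} if, starting from any state, no agent can increase his utility by changing his own strategy. Profiles that depend only on the current bundles, as in \citet{GHT26}, are a special case, so our results also hold under that convention.

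\paragraph{Utility classes.}
A utility function $u$ is \emph{additive} if $u(S)=\sum_{x\in S}u(x)$. It is \OXS{} if there is a bipartite graph between $M$ and a set of slots, with non-negative edge weights, such that $u(S)$ is the maximum weight of a matching from $S$ into the slots. Additive functions are \OXS, and \OXS{} functions are submodular \citep{LLN01}. We give additive functions by their item values and \OXS{} functions by their graphs. Both descriptions can be converted to Boolean circuits in polynomial time.

\begin{definition}[\citealp{GHT26}]
The input to \PromiseSPNE{n} is an instance with $n$ agents, an agent $P$ and a threshold $v$. It is promised that the utility of $P$ is at least $v$ in every SPNE, or below $v$ in every SPNE. The task is to decide which.
\end{definition}

The allocation of any one SPNE answers this question. Backward induction, with ties broken by item index, finds such an allocation by a depth-first search of a tree of depth $|M|$. Hence the problem is in \PSPACE, and we only need to prove hardness.

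\paragraph{Alternating sums.}
For a list of items $X=(x_1,\dots,x_p)$ and a function $w$ on items, let
\[
\odd_w(X)=\sum_{i\text{ odd}}w(x_i),\qquad \even_w(X)=\sum_{i\text{ even}}w(x_i),\qquad \alt_w(X)=\odd_w(X)-\even_w(X).
\]
When $w=u_P$ we use the subscript $P$. We write $X-x$ for the list with $x$ removed. Sublists always keep their order.

\begin{lemma}\label{lem:exchange}
For every $i$,
\[
\odd_w(X)-\bigl(w(x_i)+\even_w(X-x_i)\bigr)=\sum_{j<i,\ j\text{ odd}}\bigl(w(x_j)-w(x_{j+1})\bigr).
\]
In particular, suppose that $X$ is non-empty and that $w$ is positive and strictly decreasing along $X$. Then $w(x)+\even_w(X-x)\le\odd_w(X)$, with equality exactly for $x=x_1$. Moreover, $0<\alt_w(X)\le w(x_1)$.
\end{lemma}

\begin{proof}
The even positions of $X-x_i$ hold the items $x_j$ with $j<i$ even or $j>i$ odd. Substituting gives the identity. The bounds on $\alt_w(X)$ follow by grouping consecutive terms in pairs.
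\end{proof}

\section{Hardness for Additive Utility Functions}\label{sec:additive}

\begin{theorem}[\PSPACE-completeness for additive utilities]\label{thm:main}
For every fixed $n\ge3$, the problem \PromiseSPNE{n} is \PSPACE-complete for additive utilities, even if all values are integers written in unary.
\end{theorem}

We treat $n=3$ here and add further agents in Appendix~\ref{app:agents}. We reduce from the following game between two players $A$ and $C$.

\begin{definition}[Deletion game]
An instance consists of a list $L$ of even length, two positive integer functions $f$ and $g$ that are strictly decreasing along $L$, and positive integers $h,\theta_A,\theta_C$ with $2h\le|L|$. Starting with $A$, the players alternately delete an item of their choice, until $A$ has deleted $h$ items and $C$ has deleted $h-1$. Let $Y$ be the remaining list. Player $A$ wins if both of the following hold, and otherwise $C$ wins.
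\begin{enumerate}
\item[(T1)] $\alt_g(Y)\le\theta_C$.
\item[(T2)] $\alt_f(Y-y)\ge\theta_A$ for every $y\in Y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:deletion}
Deciding whether $A$ has a winning strategy in the deletion game is \PSPACE-hard, even if all numbers are written in unary.
\end{lemma}

We prove Lemma~\ref{lem:deletion} in Section~\ref{sec:deletion}.

\paragraph{The instance.}
Given a deletion game, we construct an instance with agents $A,B,C$, who pick in this order for $R=|L|/2+1$ rounds. There are $3R$ items of two kinds.
\begin{itemize}
\item The \emph{line} is the list $L$ followed by one new item $e$. It has $2R-1$ items.
\item The $R+1$ \emph{spare} items are the \emph{clock items} $o_1,\dots,o_{h+1}$ and $R-h$ \emph{fillers}.
\end{itemize}
Let
\[
D=\theta_A+\theta_C+2+\sum_{x\in L}\bigl(f(x)+g(x)\bigr),\qquad \Lambda=(h+1)D,\qquad J=(h+2)^2.
\]
The utilities are additive and are given in Table~\ref{tab:utilities}. After doubling, they are polynomially bounded integers. Both $u_A$ and $u_C$ are positive and strictly decreasing along the line.

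\begin{table}[h]
\centering
\begin{tabular}{llllll}
\toprule
 & $x\in L$ & $e$ & $o_t$ for $t\le h$ & $o_{h+1}$ & filler\\ \midrule
$A$ & $\Lambda+f(x)$ & $1$ & $(h+1-t)D$ & $\theta_A+\frac12$ & $0$\\ \midrule
$B$ & $0$ & $0$ & $J+h+2-t$ & $J+1$ & $J$\\ \midrule
$C$ & $\Lambda+g(x)$ & $\Lambda$ & $(h+1-t)D$ & $\theta_C+\frac12$ & $0$\\ \bottomrule
\end{tabular}
\caption{The utilities in the proof of Theorem~\ref{thm:main}.}
\label{tab:utilities}
\end{table}

An item is \emph{large} for $P\in\{A,C\}$ if it is worth at least $\Lambda$ to him. So the items of $L$ are large for both agents, $e$ is large only for $C$, and every item that is not large is worth at most $hD=\Lambda-D$. It follows that $r$ items are worth at least $r\Lambda$ to $P$ if and only if all of them are large. Similarly, $r$ items are worth at least $rJ$ to $B$ if and only if all of them are spare.

We say that $P\in\{A,C\}$ \emph{scores} if all $R$ items of his final bundle are large, that is, if his utility is at least $R\Lambda$. As the line has only $2R-1$ items, $A$ and $C$ cannot both score. We will show that $A$ scores if and only if he wins the deletion game.

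Fix an arbitrary SPNE. All statements about what happens from a state refer to the play that this SPNE induces from it, whether or not the state is on the equilibrium path. An agent's \emph{gain} from a state is the value of the items he picks from that state on.

\paragraph{Slack.}
The \emph{slack} of a state is the total number of turns that $A$ and $C$ have left, minus the number of available line items. It is $1$ at the start and $0$ at the end. It falls by one when $A$ or $C$ picks a spare item, rises by one when $B$ picks a line item, and is otherwise unchanged.

\begin{lemma}\label{lem:slack}
Consider a state with slack $s\ge0$, and let $X$ be the list of available line items. Of $A$ and $C$, let $P$ be the next to move and $P'$ the other. The following hold from this state on.
\begin{enumerate}
\item[(i)] Agent $B$ picks no line item. Consequently the slack never becomes negative, and $A$ and $C$ together pick exactly $s$ spare items.
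\item[(ii)] If $s=0$, then $A$ and $C$ pick only large items.
\item[(iii)] Agent $P$ gains at least $\odd_P(X)$, and agent $P'$ gains at least $\even_{P'}(X)$.
\item[(iv)] If neither $A$ nor $C$ picks a clock item, then they pick the items of $X$ alternately and in order, and equality holds in (iii).
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction on the number of available items. Suppose that $B$ is to move. Since $s\ge0$, a spare item is available. Picking one preserves the slack, so by induction all his later picks are spare as well. This is better than any continuation in which he takes a line item, so he picks a spare item.

Suppose that $A$ or $C$ is to move. If $s>0$, every pick leaves a non-negative slack and induction applies. Let $s=0$. If $C$ is to move, a line item is available. If $A$ is to move, at least two are available, because the last turn of the game belongs to $C$. In both cases the mover can pick a large item, which keeps the slack at $0$, and by induction all his later picks are then large. This is better than any continuation in which he takes an item that is not large. So he picks a large item, and induction applies.

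For (iii), let one of $A$ and $C$ deviate to picking the first available line item whenever there is one. His picks keep the slack non-negative. By (i), so do the equilibrium moves of the other agents, and $B$ picks no line item. Hence at most one line item disappears between two of his turns. His $j$th pick is therefore at least as good as item $2j-1$ of $X$ if he is $P$, and as item $2j$ if he is $P'$. He has enough turns because $s\ge0$.

For (iv), suppose that at some point an agent $Q\in\{A,C\}$ faces a non-empty list $X'$ of line items and does not pick its first item. Consider the last time this happens. Afterwards the line is taken alternately and in order, and fillers are worth nothing to $Q$. So he gains $\even_Q(X')$ if he picks a filler, and $u_Q(x)+\even_Q(X'-x)$ if he picks $x\in X'$. By Lemma~\ref{lem:exchange}, both amounts are below $\odd_Q(X')$, contradicting (iii).
\end{proof}

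\begin{lemma}\label{lem:top}
Suppose that $B$ is to move, the slack is $1$, and $o_t$ is the available clock item of least index. Then $B$ eventually receives $o_t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slack}(i), $B$ receives all but one of the available spare items. This remains true if he picks $o_t$ now, and the item he misses is then worth strictly less to him than $o_t$. So he does not miss $o_t$ in equilibrium.
\end{proof}

\paragraph{Giving in.}
Call a state \emph{quiet} if so far $A$ and $C$ have picked only items of $L$, and $B$ has picked only spare items. A quiet state has slack $1$.

\begin{lemma}\label{lem:concede}
Suppose that $P\in\{A,C\}$ is to move at a quiet state.
\begin{enumerate}
\item[(i)] If $P$ picks an item outside $L$, then he does not score. If that item is spare, or if $P=C$, then the other one of $A$ and $C$ scores.
\item[(ii)] Suppose that the available clock item of least index is $o_t$ with $t\le h$. Then $P$ scores or eventually receives $o_t$.
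\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $P$ picks a spare item, the slack drops to $0$, and the other agent scores by Lemma~\ref{lem:slack}(ii). If $A$ picks $e$, he holds an item that is not large for him. Suppose that $C$ picks $e$, and that $A$ has $r$ turns left. Then $C$ has $r$ further turns, so $2r-1$ line items remain, all of them in $L$. By Lemma~\ref{lem:slack}(iii), $A$ gains at least $r\Lambda$. So $A$ scores and $C$ does not.

(ii) By Lemma~\ref{lem:slack}(ii), picking $o_t$ gives $P$ a utility of at least $(R-1)\Lambda+u_P(o_t)$. Suppose that he neither scores nor receives $o_t$. Then he has at most $R-1$ large items, and at most one spare item by Lemma~\ref{lem:slack}(i). If he has a clock item among $o_{t+1},\dots,o_h$, it is worth at most $u_P(o_t)-D$. The remaining contributions are his values under $f$ or $g$, and possibly $u_A(e)$ and $u_P(o_{h+1})$. These total less than $D$, and $D\le u_P(o_t)$. So his utility is below $(R-1)\Lambda+u_P(o_t)$, a contradiction.
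\end{proof}

Call a state in one of the first $h$ rounds \emph{regular} if it is quiet and the picks of $B$ so far are $o_1,o_2,\dots$ in this order. The next lemma shows that $B$ acts as a clock.

\begin{lemma}\label{lem:clock}
At a regular state where $B$ is to move in round $t\le h$, he picks $o_t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:top}, $o_t$ ends up with $B$. Suppose that he picks something else now. By Lemma~\ref{lem:slack}(i) this is a spare item, so $C$ moves at a quiet state with $o_t$ available. As $C$ does not receive $o_t$, he scores by Lemma~\ref{lem:concede}(ii), and so he picks an item of $L$ by Lemma~\ref{lem:concede}(i). Now $A$ moves at a quiet state with $o_t$ available, and for the same reason he scores. But $A$ and $C$ cannot both score.
\end{proof}

\paragraph{The deadline.}
When $C$ moves at a regular state in round $h$, agents $A$ and $C$ have removed $h$ and $h-1$ items of $L$, respectively. This is a final position of the deletion game.

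\begin{lemma}\label{lem:deadline}
Consider a regular state where $C$ is to move in round $h$, and let $Y$ be the remaining part of $L$. Then $A$ scores if and only if $Y$ satisfies (T1) and (T2).
\end{lemma}

\begin{proof}
Let $X$ be $Y$ followed by $e$. The only available clock item is $o=o_{h+1}$.

We first determine the reply of $A$ when $C$ picks some $x\in X$. Let $X'=X-x$. By Lemma~\ref{lem:slack}(iv), $A$ gains $u_A(o)+\even_A(X')$ by picking $o$, and $\even_A(X')$ by picking a filler. If he picks $x'\in X'$, then $B$ receives $o$ by Lemma~\ref{lem:top}, so Lemma~\ref{lem:slack}(iv) applies again and $A$ gains $u_A(x')+\even_A(X'-x')$. By Lemma~\ref{lem:exchange}, he therefore picks either $o$ or the first item of $X'$, and he decides by comparing $u_A(o)$ with $\alt_A(X')$.

If $x\in Y$, then $Y-x$ has even length and $\alt_A(X')=\alt_f(Y-x)+1$. So $A$ picks $o$ if and only if $\alt_f(Y-x)<\theta_A$. If $x=e$, then $A$ scores by Lemma~\ref{lem:concede}(i), so he does not pick $o$.

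Suppose that (T2) fails. Then $C$ has a pick in $Y$ after which $A$ takes $o$, and this makes $C$ score. So $C$ scores in equilibrium and $A$ does not.

Suppose that (T2) holds. Then $A$ answers every $x\in X$ with the first item of $X-x$, and $B$ receives $o$. By Lemma~\ref{lem:slack}(iv), $C$ gains $u_C(x)+\even_C(X-x)$ by picking $x\in X$, gains $u_C(o)+\even_C(X)$ by picking $o$, and gains $\even_C(X)$ by picking a filler. So he picks either $o$ or the first item of $X$. Since $Y$ has odd length, $\alt_C(X)=\alt_g(Y)$. Hence he picks $o$ exactly when (T1) holds, and then $A$ scores. Otherwise $C$ picks the first item of $X$. The rest of the line has odd length and is taken in order, starting with $A$. So $A$ receives $e$ and does not score.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=3$]
Consider a regular state where $A$ is to move in round $t\le h$. We first show that if $A$ does not score from this state, then $C$ does. By Lemma~\ref{lem:concede}(ii), $A$ receives $o_t$. He must pick it at once: after a line item, $B$ would receive $o_t$ by Lemma~\ref{lem:top}, and after another spare item the slack would be $0$. So $C$ scores by Lemma~\ref{lem:concede}(i).

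Regular states where $A$ or $C$ is to move correspond to positions of the deletion game. We show by backward induction that $A$ scores from such a state if and only if he has a winning strategy from the corresponding position. Lemma~\ref{lem:deadline} is the base case.

Suppose that $A$ is to move. He prefers scoring to every other outcome, and he cannot score after a pick outside $L$. After a pick in $L$, agent $B$ takes the next clock item by Lemma~\ref{lem:clock}, and the state is again regular. So $A$ scores if and only if some deletion leads to a position that he wins.

Suppose that $C$ is to move in a round before round $h$. If some deletion leads to a position that $A$ loses, then by induction and the first paragraph $C$ scores after this pick. So $C$ scores in equilibrium and $A$ does not. Otherwise, $A$ scores after every pick in $L$ by induction, and after every other pick by Lemma~\ref{lem:concede}(i).

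The initial state is regular and the SPNE was arbitrary. So the utility of $A$ is at least $R\Lambda$ in every SPNE if he wins the deletion game, and below $R\Lambda$ in every SPNE otherwise. Lemma~\ref{lem:deletion} completes the proof.
\end{proof}

Indifference between bundles plays no essential role. In the integer instance, add $2^{-j}$ to every agent's value for the $j$th item. All preferences over bundles become strict, and every SPNE of the perturbed instance is an SPNE of the original one. So hardness also holds for strict preferences, with values written in binary.

\section{Hardness of the Deletion Game}\label{sec:deletion}

We prove Lemma~\ref{lem:deletion} by way of a simpler game. The construction is given here, and the analysis of deviations is in the appendix.

\begin{definition}[Card game]
An instance consists of a positive integer $k$, an integer $\tau$, and at least $2k+1$ \emph{cards}. Each card is a non-empty list of integers, called its \emph{sides}. In each of $k$ rounds, $A$ chooses a card that he has not chosen before, and $C$ chooses one of its sides. Player $A$ wins if the chosen sides sum to $\tau$, and otherwise $C$ wins.
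\end{definition}

\begin{lemma}\label{lem:cards}
Deciding whether $A$ has a winning strategy in the card game is \PSPACE-hard, even if all numbers are written in unary.
\end{lemma}

The proof is in Appendix~\ref{app:cards}. The running total records the position of a token in a graph, and each card has an extra side with which $C$ can punish its use at the wrong position.

\paragraph{Blocks.}
Fix a card game. For a card with sides $a_1,\dots,a_q$, put $a_0=0$. Let
\[
K=1+|\tau|+\sum_{\text{cards}}\ \sum_{j=1}^{q}|a_j-a_{j-1}|.
\]
The list $L$ is a concatenation of \emph{blocks} of even length: first the \emph{head}, then one block for each card, and last the \emph{tail}. We number the items of each block from $1$. We specify $f$ through its \emph{gaps}, the differences between the values of consecutive items. The gaps $d_1,d_2,\dots$ inside a block are as follows.
\begin{itemize}
\item The head has four items, with gaps $8K,\ K,\ 5K$.
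\item The block of a card with sides $a_1,\dots,a_q$ has $2q+2$ items, with gaps
\[
d_1=d_2=3K,\qquad d_{2j+1}=8K+a_j-a_{j-1}\quad(1\le j\le q),\qquad d_{2j}=8K\quad(2\le j\le q).
\]
\item The tail has two items, with gap $6K$.
\end{itemize}
All these gaps are positive. Let $W$ be one more than their sum over all blocks. The gap between consecutive blocks is $W$. The last item of $L$ has value $W$, which we regard as a final gap after the tail.

Let $\Gamma$ be the value under $f$ of the first item of $L$. The function $g$ equals $f+\Gamma$ on the first three items of $L$, and equals $f$ elsewhere. Finally, let $\Delta=\alt_f(L)$ and
\[
h=k+1,\qquad \theta_A=\Delta-(5k+6)K-\tau,\qquad \theta_C=\theta_A+W+\Gamma.
\]
The number $\Delta$ is the sum of the gaps $d_1,d_3,\dots$ of all blocks. The head and tail contribute $19K$ and each card block contributes more than $10K$, so $0<\theta_A<\Delta<W$. All numbers are polynomial in the unary size of the card game.

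\paragraph{Evaluating a position.}
For a sublist $Z$ of $L$, the value $\alt_f(Z)$ is the sum of those gaps that are preceded by an odd number of items of $Z$. Call $Z$ \emph{balanced} if an even number of items has been deleted from each block. We record three facts.
\begin{enumerate}
\item[(F1)] If $Z$ contains an odd number of the first three items of $L$, then $\alt_g(Z)=\alt_f(Z)+\Gamma$. Otherwise $\alt_g(Z)=\alt_f(Z)\le\Gamma<\theta_C$.
\item[(F2)] If $Z$ is not balanced, then some gap of size $W$ is counted, so $\alt_f(Z)\ge W>\theta_A$.
\item[(F3)] If $Z$ is balanced, then its \emph{cost} $\Delta-\alt_f(Z)$ is a sum of gaps inside blocks, each with coefficient $-1$, $0$ or $1$. A block from which exactly the items $i<j$ have been deleted contributes $\sum_{t=i}^{j-1}(-1)^{t+1}d_t$.
\end{enumerate}

An \emph{exchange} is a deletion by $A$ together with the following deletion by $C$. It is \emph{legal} if $A$ deletes item $2$ of an untouched card block and $C$ deletes an item $2j+2$, with $j\ge1$, of the same block. By (F3), this costs $5K+a_j$. So a legal exchange corresponds to $A$ choosing a card and $C$ choosing its side $a_j$.

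Suppose that the players make $k$ legal exchanges whose sides sum to $\Sigma$, and that $A$ then deletes the first item of the tail. With $y$ the second item of the tail, the remaining list $Y$ satisfies
\begin{equation}\label{eq:legal}
\alt_g(Y)=\theta_C+\tau-\Sigma\qquad\text{and}\qquad\alt_f(Y-y)=\theta_A+\tau-\Sigma.
\end{equation}
Any other choice of $y$ gives a list that is not balanced. So (T1) says $\Sigma\ge\tau$ and (T2) says $\Sigma\le\tau$. In legal play, therefore, $A$ wins exactly when $\Sigma=\tau$.

The remaining features of the construction enforce legal play. An illegal exchange started by $A$ is too costly for him. An illegal reply by $C$ leaves $A$ a surplus in (T2), which he can spend in the head to pass (T1).

\begin{lemma}\label{lem:simulation}
Player $A$ has a winning strategy in this deletion game if and only if he has one in the card game.
\end{lemma}

The proof is in Appendix~\ref{app:deletion}. Lemmas~\ref{lem:cards} and~\ref{lem:simulation} together give Lemma~\ref{lem:deletion}.

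\section{Hardness for \OXS{} Utility Functions}

For three or more agents, Theorem~\ref{thm:main} already covers \OXS{} utilities. It remains to consider two agents.

\begin{theorem}[\PSPACE-completeness for \OXS{} utilities]\label{thm:oxs}
The problem \PromiseSPNE{2} is \PSPACE-complete when one agent is \OXS{} and the other is additive, even if all weights are integers written in unary.
\end{theorem}

We reduce from QBF. Let $\varphi=\exists x_1\forall x_2\cdots\exists x_{r-1}\forall x_r\,(c_1\wedge\dots\wedge c_s)$, where $r$ is even and the $c_j$ are clauses. The agents are $A$ and $B$, and $A$ picks first.

There are $T=r+2s$ \emph{stages}, each consisting of a \emph{pair} of items and a \emph{buffer} item. The pair of stage $i\le r$ consists of the literals $x_i$ and $\neg x_i$. For $1\le j\le s$, the pair of stage $r+2j-1$ consists of two dummy items, and the pair of stage $r+2j$ is $\{p_j,q_j\}$. There are also two final items $z$ and $z'$.

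Let $V=3s+2$. We define an additive \emph{base value} $b$. It is $(2(T-i)+3)V$ on each item in the pair of stage $i$, it is $(2(T-i)+2)V$ on the buffer of stage $i$, and it is $V$ on $z$ and $z'$.

Next, we define a bipartite graph between items and clauses. A literal is adjacent to the clauses that contain it, $p_j$ is adjacent to $c_j$, and $q_j$ is adjacent to $c_{j+1},\dots,c_s$. These edges have weight $3$. Item $z$ is adjacent to every clause, by an edge of weight $2$. Let $\mu(S)\le3s$ be the maximum weight of a matching from $S$ into the clauses. The utilities are
\[
u_B(S)=b(S)+|S\cap\{z'\}|,\qquad u_A(S)=u_B(S)+\mu(S).
\]
The function $u_B$ is additive. To see that $u_A$ is \OXS, give each item $x$ a private slot of weight $u_B(x)$, and add $u_B(x)$ to the weight of every edge from $x$ to a clause.

\begin{lemma}\label{lem:matching}
Let $S$ contain exactly one item from each pair, and not $z$. If the literals in $S$ satisfy all clauses, then $\mu(S)=3s$. If they do not satisfy $c_j$, and $q_j$ is the only one of $q_1,\dots,q_s$ in $S$, then $\mu(S\cup\{z\})\ge\mu(S)+2$.
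\end{lemma}

\begin{proof}
Let $j_1<\dots<j_t$ be the indices $j$ with $q_j\in S$. For the first claim, match $c_{j_1}$ to one of its literals, match $c_{j_{i+1}}$ to $q_{j_i}$ for $i<t$, and match every other $c_j$ to $p_j$. For the second claim, no item of $S$ is adjacent to $c_j$, so $z$ can be matched to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oxs}]
Fix an SPNE and any state, and let $X$ list the available items in non-increasing order of base value. By picking greedily, the mover can collect base value at least $\odd_b(X)$, and the other agent at least $\even_b(X)$. These amounts sum to $b(X)$. Base values are multiples of $V$, and each utility exceeds the base value by less than $V$. So the agents collect exactly these base values in equilibrium.

Applying this before and after an equilibrium pick $x$ gives $b(x)+\even_b(X-x)=\odd_b(X)$. By Lemma~\ref{lem:exchange}, this has two consequences. If one available item has strictly larger base value than all the others, the mover picks it. If the available items are exactly those of stages $i,\dots,T$ together with $z$ and $z'$, he picks an item of stage $i$.

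Call $A$ the \emph{winner} if $\varphi$ is true, and $B$ the winner otherwise. Let the winner deviate as follows, while the other agent keeps his equilibrium strategy. When the winner opens a stage, he picks an item of its pair. The opponent must pick the other one, and the winner then takes the buffer. When the opponent opens a stage, he picks one of its three items. The winner replies with an item of the pair, and the opponent must take the third item.

Thus the stages are played in order, with $A$ opening the odd ones and $B$ the even ones. Each agent gets one item of each pair, and in the stages that the winner opens, he decides which of the two goes to $A$. At the end, $A$ chooses between $z$ and $z'$. Listing $M$ by base value, $A$ collects base value $\odd_b(M)$ and $B$ collects $\even_b(M)$.

Suppose that $\varphi$ is true. Then $A$ can ensure that his literals satisfy all clauses, and he can finish with $z'$. By Lemma~\ref{lem:matching}, he obtains $\odd_b(M)+3s+1$. He obtains at least as much in equilibrium, where his base value is $\odd_b(M)$, so his equilibrium bundle contains $z'$. Hence the equilibrium utility of $B$ is $\even_b(M)$.

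Suppose that $\varphi$ is false. Then $B$ can ensure that the literals of $A$ fail some clause $c_j$. He then leaves to $A$ the item $q_j$, and the items $p_i$ for $i\ne j$. By Lemma~\ref{lem:matching}, $A$ strictly prefers $z$ to $z'$ at his last turn, so $B$ receives $z'$. Hence the equilibrium utility of $B$ is at least $\even_b(M)+1$.

So the promise holds for agent $B$ and threshold $\even_b(M)+1$, and the threshold is met exactly when $\varphi$ is false. As \PSPACE{} is closed under complement, the theorem follows.
\end{proof}

\section{Conclusion}

We have determined the complexity of computing an SPNE of round-robin for every fixed number of agents with additive or \OXS{} utilities. Two additive agents can be handled in polynomial time. Adding a third additive agent, or giving one of the two an \OXS{} utility, makes the problem \PSPACE-complete, even with small integer values.

Our three-agent reduction relies on carefully chosen cardinal values. It does not cover utilities that are determined by a ranking alone, such as Borda or lexicographic utilities, and we leave open whether those cases are hard for a fixed number of agents.

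\appendix

\section{Omitted Proofs}

\subsection{More than Three Agents}\label{app:agents}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n>3$]
Start from the three-agent instance of Section~\ref{sec:additive}, and call its agents and items \emph{old}. Let $U$ exceed every old agent's value for the set of all old items. Add $n-3$ \emph{new} agents, who pick after $C$, and $(n-3)R$ \emph{new} items. New agents value new items at $1$ and old items at $0$. An old agent $P$ values new items at $0$ and an old item $x$ at $u_P(x)+U$.

Consider a state in which every agent has so far picked only items of his own kind. We claim that this continues in every SPNE, and use induction on the number of available items. The mover has an item of his own kind available. If he picks one, then by induction all his later picks are also of his own kind. This is better than any continuation in which he takes an item of the other kind, which proves the claim.

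Now fix an SPNE. Into any history of the three-agent game, insert the equilibrium picks of the new agents. By the claim, these are new items, and the equilibrium pick of an old agent after such a history is an old item. The old agents' strategies therefore induce an SPNE of the three-agent game, with every utility increased by $RU$. So the reduction remains correct with threshold $R\Lambda+RU$.
\end{proof}

\subsection{Hardness of the Card Game}\label{app:cards}

\begin{proof}[Proof of Lemma~\ref{lem:cards}]
Let $\varphi$ be a QBF with variables $x_1,\dots,x_r$, quantified in this order, whose matrix is a non-empty conjunction of non-empty clauses. Put $k=2r+4$. We first use sides in $\mathbb{Z}^4$.

\paragraph{The cards.}
The \emph{vertices} are the symbols $v_1,\dots,v_{r+1}$, the $2r$ literals, and the clauses. We identify them with the integers $1,\dots,H$. The running total starts at $(v_1,0,0,0)$, and $A$ wins if it ends at $(0,0,0,1)$.

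A \emph{move card} $u\to U$, with source vertex $u$ and a set $U$ of vertices, has a side $(w-u,0,0,0)$ for each $w\in U$. It also has the \emph{challenge} side $(-u,0,1,0)$. The move cards are:
\begin{itemize}
\item $v_i\to\{x_i\}$ and $v_i\to\{\neg x_i\}$ for each existential variable $x_i$;
\item $v_i\to\{x_i,\neg x_i\}$ for each universal variable $x_i$;
\item $\ell\to\{v_{i+1}\}$ for each of the two literals $\ell$ of each variable $x_i$;
\item $v_{r+1}\to\{\text{all clauses}\}$, except that on this card every side other than the challenge has second coordinate $1$;
\item $c\to\{\ell\}$ for each clause $c$ and each literal $\ell$ of $c$.
\end{itemize}
All other cards have a single side. The \emph{finishers of the first kind} are $(0,0,-1,1)$ and $(0,-1,-1,1)$. The \emph{finishers of the second kind} are $(-v_i,-1,0,1)$ for $2\le i\le r+1$. Finally, there are $2k+1$ \emph{blanks} $(0,0,0,0)$.

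Think of the first coordinate of the total as the position of a token, and call a move card \emph{proper} if its source is the current position. As long as only blanks and proper cards are played and $C$ does not challenge, the total has the form $(w,p,0,0)$, where $w$ is a vertex. The token visits $v_1$, a literal of $x_1$, then $v_2$, and so on until $v_{r+1}$. Player $A$ chooses the literals of existential variables and $C$ those of universal variables. We declare these visited literals \emph{false}; their cards are now used up. Then $C$ moves the token to a clause, and $p$ changes from $0$ to $1$.

\paragraph{If $\varphi$ is true.}
Player $A$ plays proper cards according to a winning strategy for $\varphi$. If $C$ ever challenges, the total becomes $(0,p,1,0)$ with $p\in\{0,1\}$, and $A$ reaches the target with a finisher of the first kind. Otherwise, $A$ moves the token from the chosen clause to a true literal. The card of this literal is unused, and takes the total to some $(v_i,1,0,0)$. A finisher of the second kind then reaches the target. In both cases $A$ has used at most $2r+4$ cards, and he plays blanks in any remaining rounds.

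\paragraph{If $\varphi$ is false.}
While $A$ plays only blanks and proper cards, $C$ does not challenge. He follows a falsifying strategy for $\varphi$ and chooses a false clause. From there, the token can only move to a literal whose card is used up. So throughout this period the total is $(w,p,0,0)$ with $(w,p)\ne(v_i,1)$ for all $i$.

Because of the fourth coordinate, $A$ can only win by playing exactly one finisher. Consider the first card that is neither blank nor proper, played when the total is $(w,p,0,0)$.
\begin{itemize}
\item Suppose that it is a move card with source $u\ne w$. Then $C$ challenges it and every later move card. The third coordinate can return to $0$ only if there is no later move card and the finisher is of the first kind. But then the first coordinate ends at $w-u\ne0$.
\item Suppose that it is a finisher of the first kind. Then $C$ never challenges, and the third coordinate ends at $-1$.
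\item Suppose that it is the finisher $(-v_i,-1,0,1)$. Then $C$ challenges every later move card. If there is one, the third coordinate ends positive. If there is none, the first two coordinates end at $(w-v_i,p-1)\ne(0,0)$.
\end{itemize}
So $C$ wins.

\paragraph{From vectors to integers.}
Every coordinate of the difference between a possible total and the target has absolute value less than $\beta=(k+1)H+1$. The linear map $(z_1,z_2,z_3,z_4)\mapsto z_1+z_2\beta+z_3\beta^2+z_4\beta^3$ sends such a vector to $0$ only if it is the zero vector. Apply this map to all sides, and let $\tau$ be the image of $(-v_1,0,0,1)$. This gives an equivalent card game with polynomially bounded integers.
\end{proof}

\subsection{Correctness of the Deletion Game}\label{app:deletion}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
We regard the item $y$ in (T2) as one last deletion by $C$. A play then consists of $k+1$ exchanges, and (T1) is evaluated just before the last deletion.

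The \emph{nominal cost} of a balanced list is what its cost would be, in units of $K$, if all sides were $0$. In these units the gaps are $(8,1,5)$ in the head, $(3,3,8,8,\dots,8)$ in a card block, and $(6)$ in the tail. By (F3) and the choice of $K$, the true cost differs from $K$ times the nominal cost by less than $K-|\tau|$. So, for a balanced list $Z$ of nominal cost $\nu$,
\begin{equation}\label{eq:nominal}
\nu\le5k+5\ \Longrightarrow\ \alt_f(Z)>\theta_A,\qquad\qquad \nu\ge5k+7\ \Longrightarrow\ \alt_f(Z)<\theta_A.
\end{equation}
All costs below are nominal. For the head, (F3) gives the following.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
Deleted items & $\{1,2\}$ & $\{1,3\}$ & $\{1,4\}$ & $\{2,3\}$ & $\{3,4\}$ & all four\\ \midrule
Cost & $8$ & $7$ & $12$ & $-1$ & $5$ & $13$\\ \bottomrule
\end{tabular}
\end{center}
In a card block, deleting items $2$ and $i$ costs $5$ if $i\ge4$ is even, costs $3$ if $i=1$, and costs $-3$ if $i\ge3$ is odd.

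\paragraph{If $A$ wins the card game.}
As long as the replies of $C$ are legal, $A$ follows his winning strategy, deleting item $2$ of the block of each card he chooses. If the first $k$ replies are all legal, he deletes the first item of the tail and wins by \eqref{eq:legal}.

Suppose that one of the first $k$ replies is illegal. From then on, $A$ uses each of his first $k$ deletions that remains to delete item $2$ of an untouched card block. Such a block always exists, as there are at least $2k+1$ cards. His last deletion depends on how many of the first three items of $L$ remain.
\begin{enumerate}
\item[(a)] If the number is even, he deletes item $2$ of one more untouched card block.
\item[(b)] If the number is odd, he deletes one of them, choosing item $3$ if it remains.
\end{enumerate}
In both cases an even number of these three items is left, so (T1) holds by (F1).

Now consider any last deletion by $C$. By (F2), we may assume that the resulting list is balanced. The $k+1$ deletions of $A$ lie in distinct blocks. So $C$ has made exactly one deletion in each of these blocks, and none elsewhere. This excludes case (a), in which $C$ has deleted from the head and $A$ has not.

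In case (b), $C$ makes only one deletion in the head. As an odd number of the first three items remained before the last deletion of $A$, all three remained, and $A$ deleted item $3$. Each of the $k$ card blocks costs at most $5$. If $C$ deletes item $2$ or $4$ of the head, the total cost is therefore at most $5k+5$.

If $C$ deletes item $1$ of the head, this must be his last deletion. His first $k$ deletions then lie in the $k$ card blocks of $A$, one in each. Since $A$ always entered an untouched block, the $j$th deletion of $C$ lies in one of the first $j$ of these blocks, and so by induction in the $j$th. One of these replies was illegal, so its block costs at most $3$. The total cost is at most $5(k-1)+3+7=5k+5$.

In both cases \eqref{eq:nominal} gives $\alt_f>\theta_A$. So (T2) holds and $A$ wins.

\paragraph{If $C$ wins the card game.}
Player $C$ always replies in the block from which $A$ has just deleted, so the list is balanced after every exchange. His reply to the \emph{first} deletion in a block is as follows.
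\begin{itemize}
\item In the tail, he deletes the other item.
\item In the head, he deletes item $1$, or item $2$ if $A$ has taken item $1$.
\item In a card block, he answers item $1$ with item $4$. He answers an item $i\ge3$ with its partner among the pairs $(3,4),(5,6),\dots$. He answers item $2$ legally. If this is one of the first $k$ exchanges and all earlier ones were legal, he chooses the side according to his winning strategy, and otherwise he chooses any side.
\end{itemize}
After the first exchange in a block, he groups its remaining items into consecutive pairs, and answers every later deletion in the block with its partner. Deleting such a pair costs the difference between the values of its two items.

Define the \emph{excess} of a block in which $p$ exchanges take place as its cost minus $5p$. Untouched blocks have excess $0$. If the tail is touched, its excess is $1$. If the head is touched, it costs at least $7$ for $p=1$ and exactly $13$ for $p=2$, so its excess is at least $2$.

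Consider a card block. A legal first exchange costs $5$. Of the remaining pairs, $(1,3)$ costs $6$ and the others cost $8$. Any other first exchange costs $8$. Of the remaining pairs, either $(1,2)$ or $(2,3)$ costs $3$ and the others cost $8$. So a card block with a single, legal exchange has excess $0$, and every other touched card block has excess at least $1$.

The total cost is $5(k+1)$ plus the total excess. By \eqref{eq:nominal}, (T2) fails whenever the total excess is at least $2$. In particular, $A$ loses if he ever deletes from the head. So assume that he does not. Then the first three items of $L$ belong to $Y$.

Suppose that the last deletion of $A$ is in a card block. Then the gap after that block and the gap after the tail are both counted in $\alt_f(Y)$. By (F1), $\alt_g(Y)\ge2W+\Gamma>\theta_C$, and (T1) fails.

Suppose that his last deletion is in the tail. The tail has excess $1$, so (T2) fails unless the first $k$ exchanges are all legal. In that case their sides sum to some $\Sigma\ne\tau$, by the strategy of $C$. If $\Sigma>\tau$, then (T2) fails by \eqref{eq:legal}. If $\Sigma<\tau$, then (T1) fails by \eqref{eq:legal}. Both conclusions also hold if $A$ deletes the second item of the tail instead of the first, since this increases $\alt_g(Y)$ and leads to the same list after the reply of $C$. So $C$ wins.
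\end{proof}

\end{document}
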